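\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbb I}
\newcommand{\Hm}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ol}{\overline}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
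\DeclareMathOperator{\curl}{curl}

\title{A Short Proof of Self-Propulsion by Small Oscillations\\ in a Viscous Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a body be free to translate in an unbounded Navier--Stokes liquid while its
shape oscillates periodically with small amplitude $\delta$. Galdi, Muha and
Rado\v sevi\'c proved that the coupled system has a time-periodic strong
solution, and that the mean velocity of the body is
$\delta^2\M^{-1}\cG+o(\delta^2)$, where $\M$ is the Stokes resistance matrix and
$\cG$ is an explicit thrust. We give a short proof of both statements under the
same hypotheses. It rests on the conservation form of the equations, the
Lax--Milgram lemma for each Fourier mode in time, and one fixed-point argument.
The proof also improves the remainder to $O(\delta^3)$.

\medskip\noindent
{\bf Primary AMS code.} 76D05, 35B10, 35Q30, 74F10.
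\end{abstract}

\section{Introduction}

A body left to itself in a viscous liquid can push only against the liquid that
touches it. This leads to an old question.
\begin{quote}
{\em Which periodic strokes carry the body away, and at what speed?}
\end{quote}
For flows without inertia, the classical answers are those of Taylor \cite{Ta}
and Purcell \cite{Pu}. Felderhof and Jones \cite{FJ} accounted for inertia by a
formal expansion in the amplitude of the stroke. For the full Navier--Stokes
equations, Galdi treated a rigid body driven by a steady \cite{Ga99} or
time-periodic \cite{Ga20} boundary velocity; see \cite{NRS} for recent work on
the steady case. The initial-value problem for a deformable swimmer is studied,
for instance, in \cite{SSTT}. Eiter and Shibata \cite{ES} and Farwig and Tsuda
\cite{FT} construct periodic flows outside an oscillating boundary, but there
the motion of the body is prescribed.

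The periodic problem for a free, deformable body was solved by Galdi, Muha and
Rado\v sevi\'c \cite{GMR}. For a stroke of small amplitude $\delta$ they
construct a time-periodic strong solution \cite[Theorem 8.1]{GMR}. They then
show \cite[Theorem 12.1]{GMR} that, for every solution obeying their estimate,
the mean velocity of the body is
\begin{equation}\label{intro}
\bar\gamma=\delta^2\,\M^{-1}\cG+o(\delta^2).
\end{equation}
The thrust $\cG$ is computed from two linear Stokes problems. Their argument,
the only one we know of, is long. It requires a generalized Bogovskii operator,
pointwise decay of a linearized flow, Galerkin approximations on expanding
domains with six energy identities, and an iteration for the pressure, all as
preparation for Schauder's theorem.

We prove both results, as Theorems \ref{thm:ex} and \ref{thm:prop}, without any
of this preparation. There are three steps.
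\begin{itemize}
\item[1.] We pull the equations back to a fixed domain and keep them in
conservation form. An algebraic change of unknown makes the velocity solenoidal
and equal to that of the body on the boundary. Every perturbation is then a
time derivative or a divergence.
\item[2.] We solve the problem in $L^2$-based spaces. Only one term is too large
at infinity to be a perturbation, namely the transport of the mean flow by
itself. This term is skew-symmetric and involves only the zeroth Fourier mode,
so we keep it on the left-hand side. A single linear estimate and a single
quadratic estimate then give an invariant ball for the Schauder--Tychonoff
theorem.
\item[3.] We average the conservation law over a period and test it with the
Stokes flow past the body. This gives \eqref{intro} directly, with remainder
$O(\delta^3)$.
\end{itemize}
The model, the two theorems and the formula for $\cG$ are due to \cite{GMR},
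but no result of that paper is used in our proofs. The devices we combine are
also known. The Piola transform was used for moving domains by Inoue and
Wakimoto \cite{IW}, and for periodic exterior flow in \cite{ES}. Mean and
oscillating parts are placed in different spaces in \cite{GK,Ga20,GMR}.
Exploiting the skew-symmetry of convection goes back to Leray \cite{Le}, and our
cut-off convective term is of the type introduced by Temam \cite{Te}. Step 3 is
a version of the Lorentz reciprocal theorem, as in \cite{Ga99,GMR}.

Section \ref{sec:form} states the problem, and Section \ref{sec:not} collects
notation and four classical facts. Step 1 is carried out in Section
\ref{sec:ref}, Step 2 in Sections \ref{sec:lin} and \ref{sec:nonlin}, and Step 3
in Section \ref{sec:prop}.

\section{Statement of the Problem}\label{sec:form}

The reference configuration of the body is a bounded domain
$\Omega_0\subset\R^3$ of class $C^3$ that contains the origin and has connected
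exterior $\Omega:=\R^3\setminus\ol{\Omega_0}$. We put $\Sigma:=\partial\Omega$
and let $n$ be the unit normal pointing out of $\Omega$. The body does not
rotate, and its shape is prescribed by a $T$-periodic displacement $\delta s$.
As in \cite{GMR}, $s$ has been extended to $\R^3$, and we assume throughout that
\begin{equation}\label{hyp}
\begin{gathered}
s\in W^{3,\infty}\big(\R;W^{4,q}(\R^3)\big)\ \text{ for some } q>3,\qquad
s=0\ \text{ for } |x|\ge R_0,\\
u_*:=\partial_ts\ \text{ satisfies }\
u_*|_\Sigma\in W^{3,2}\big(0,T;W^{3/2,2}(\Sigma)\big)
\text{ and extends periodically in this class.}
\end{gathered}
\end{equation}
Here $R_0$ is so large that the ball $B_{R_0}$ contains $\ol{\Omega_0}$. If
$\gamma(t)$ is the unknown velocity of the body, the point with label $x$ is at
\[
\psi(x,t):=x+\delta s(x,t)+\int_0^t\gamma(\tau)\,d\tau .
\]
For small $\delta$, $\psi(\cdot,t)$ is a diffeomorphism of $\R^3$. The velocity
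$\mathsf v$ and pressure $\varpi$ of the liquid satisfy
\begin{equation}\label{euler}
\begin{gathered}
\partial_t\mathsf v+\mathsf v\cdot\nabla\mathsf v=\Div\T(\mathsf v,\varpi),\qquad
\Div\mathsf v=0\qquad\text{in }\psi(\Omega,t),\\
\mathsf v(\psi,t)=\partial_t\psi\ \text{ on }\Sigma,\qquad
m\dot\gamma=-\int_{\psi(\Sigma,t)}\mathsf n\cdot\T(\mathsf v,\varpi),
\end{gathered}
\end{equation}
and $\mathsf v$ vanishes at infinity. Here $\mathsf n$ is the normal pointing out
of the liquid, $m>0$ is the mass of the body divided by the density of the
liquid, $\nu>0$ is the viscosity, and
\[
\T(v,p):=2\nu\D v-p\,\I,\qquad \D v:=\tfrac12\big(\nabla v+(\nabla v)^\top\big).
\]
We seek solutions for which $\mathsf v\circ\psi$, $\varpi\circ\psi$ and $\gamma$
are $T$-periodic. A bar over a function denotes its mean over a period. The body
advances by $T\bar\gamma$ in each period, so it propels itself exactly when
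$\bar\gamma\ne0$. Note that $\ol{u_*}=0$.

\section{Notation and Function Spaces}\label{sec:not}

Summing over repeated indices, we write
\[
(\nabla u)_{ij}=\partial_iu_j,\quad (a\otimes b)_{ij}=a_ib_j,\quad
(\Div G)_j=\partial_iG_{ij},\quad K:G=K_{ij}G_{ij},\quad
(K:\nabla G)_k=K_{ij}\partial_iG_{jk}.
\]
Spaces are over $\Omega$ unless stated otherwise, $\|\cdot\|_r$ is the
$L^r$-norm, $(\cdot,\cdot)$ is the $L^2$-product, and $H^k=W^{k,2}$. The
amplitude $\delta>0$ is always small. Constants $C$, and those implicit in
$O(\cdot)$, may depend on $\Omega,\nu,m,T,s$, but never on $\delta$ or on the
radius $R$ introduced below.

Set
\[
D^1:=\{u\in L^6:\nabla u\in L^2\},\qquad D^2:=\{u\in L^6:\nabla u\in H^1\}.
\]
By Sobolev's inequality \cite[Theorem II.6.1]{Gb}, these are Hilbert spaces with
norms $\|\nabla u\|_2$ and $\|\nabla u\|_{H^1}$, and
\begin{equation}\label{sob}
\|u\|_6+\|u\|_{L^2(\Sigma)}\le C\|u\|_{D^1},\qquad
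\|u\|_\infty+\|\nabla u\|_3\le C\|u\|_{D^2}.
\end{equation}
Elements of $D^2$ tend to zero at infinity. For a Hilbert space $B$, let
$H^k_T(B)$ consist of the $T$-periodic $B$-valued functions with $k$ time
derivatives in $L^2(0,T;B)$, and put $L^2_T:=H^0_T$. We use
\begin{gather*}
\cU:=\{u\in H^2_T(D^2):\partial_tu\in H^2_T(L^2)\},\qquad
\cW:=H^2_T(H^2)\cap H^3_T(L^2)\subset\cU,\\
\cQ:=H^2_T(D^1),\qquad \cZ:=\cU\times\cQ\times H^3_T(\R^3),
\end{gather*}
with their natural norms. By Poincar\'e's inequality in time,
$\|u-\bar u\|_{\cW}\le C\|u\|_{\cU}$. Finally,
\[
\cH:=\{\varphi\in D^1:\ \Div\varphi=0,\ \ \varphi\text{ equals a constant vector }
\hat\varphi\text{ on }\Sigma\}.
\]
Extending fields by their constant value to $\Omega_0$ and integrating by parts
gives $2(\D v,\D\varphi)=(\nabla v,\nabla\varphi)$ on $\cH$.

We need four classical facts about the {\em stationary} theory.

\smallskip\noindent
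{\bf (A) Truncation.} Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and
$\eta=1$ on $B_1$. For $R\ge R_0$ put $\eta_R:=\eta(\cdot/R)$, so that
$\|\nabla\eta_R\|_3$ does not depend on $R$. On the shell $R<|x|<2R$,
Bogovskii's operator \cite[Section III.3]{Gb} maps each $g\in L^2$ with zero
integral to a field $b\in H^1_0$ with $\Div b=g$ and
$\|\nabla b\|_2\le C\|g\|_2$. It is also bounded from $H^1_0$ to $H^2_0$. If
$\varphi$ is solenoidal with zero flux through $\Sigma$, we take
$g=\nabla\eta_R\cdot\varphi$ and set $\varphi_R:=\eta_R\varphi-b$. This field is
solenoidal, equals $\varphi$ for $|x|<R$, and vanishes for $|x|>2R$. By the
inequalities of H\"older and Poincar\'e,
\begin{equation}\label{trunc}
\|\nabla(\varphi-\varphi_R)\|_2\le
C\big(\|\nabla\varphi\|_{L^2(|x|>R)}+\|\varphi\|_{L^6(|x|>R)}\big),\qquad
\|\varphi-\varphi_R\|_2\le C\|\varphi\|_{L^2(|x|>R)} .
\end{equation}
Thus fields of bounded support are dense in $\cH$ and in $\cH\cap L^2$.

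\smallskip\noindent
{\bf (B) Regularity.} Let $v\in\cH$ and $F\in L^2$ satisfy
$\nu(\nabla v,\nabla\varphi)=(F,\varphi)$ for all solenoidal
$\varphi\in C_0^\infty(\Omega)$. Then there is a unique $p\in D^1$ with
$-\Div\T(v,p)=F$, and
\[
\|v\|_{D^2}+\|p\|_{D^1}\le C\big(\|F\|_2+\|\nabla v\|_2\big).
\]
This is \cite[Lemma 1]{He}, applied to
$v-\frac12\curl(\eta_{R_0}\hat v\times x)$, with the pressure normalized by
\cite[Theorem II.6.1]{Gb}.

\smallskip\noindent
{\bf (C) Extension.} There is a bounded linear map $E:H^{3/2}(\Sigma)\to H^2$
with $\Div Eb=0$ and $Eb=b$ on $\Sigma$. Indeed, a multiple of $\nabla|x|^{-1}$,
which lies in $H^2$, carries the flux of $b$. The rest is extended by solving the
Stokes problem in $\Omega\cap B_{3R_0}$ with zero data on the outer sphere
\cite[Theorem IV.6.1]{Gb}, and truncating as in (A) with $R=R_0$.

\smallskip\noindent
{\bf (D) Stokes flow past the body.} For $i=1,2,3$ there is a unique pair
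$(h^{(i)},\pi^{(i)})\in D^2\times D^1$ with
\[
\Div\T(h^{(i)},\pi^{(i)})=0,\qquad \Div h^{(i)}=0,\qquad h^{(i)}=e_i\ \text{ on }\Sigma .
\]
For $|x|\ge R_0$ it obeys $|h^{(i)}|\le C|x|^{-1}$ and
$|\nabla h^{(i)}|+|\pi^{(i)}|\le C|x|^{-2}$ \cite[Sections V.2, V.3]{Gb}. The
resistance matrix
\[
\M_{ij}:=\int_\Sigma n\cdot\T(h^{(i)},\pi^{(i)})\,e_j=\nu(\nabla h^{(i)},\nabla h^{(j)})
\]
is symmetric and positive definite.

\section{The Problem in the Reference Configuration}\label{sec:ref}

Let
\begin{gather*}
A:=(\I+\delta\nabla s)^{-1},\qquad J:=\det(\I+\delta\nabla s),\qquad P:=JA^\top,\\
\T_A(u,p):=\nu\big(A\nabla u+(A\nabla u)^\top\big)-p\,\I .
\end{gather*}
The identities of Piola and Jacobi read
\begin{equation}\label{piola}
\Div P=0,\qquad \partial_tJ=\delta\,P:\nabla u_*=\delta\Div(Pu_*).
\end{equation}
By the chain rule, \eqref{euler} becomes the following system for
$u:=\mathsf v\circ\psi$, $p:=\varpi\circ\psi$ and $\gamma$, which is the one
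studied in \cite[Section 4]{GMR}:
\begin{gather}
\Div(Pu)=0\ \text{ in }\Omega,\qquad u=\gamma+\delta u_*\ \text{ on }\Sigma,\label{kin}\\
\partial_tu+(u-\gamma-\delta u_*)\cdot A\nabla u=A^\top:\nabla\T_A(u,p)\ \text{ in }\Omega,
\qquad m\dot\gamma=-\int_\Sigma n\cdot P\,\T_A(u,p).\label{dyn}
\end{gather}
By a {\em solution} we mean a triple satisfying these equations with
$u\in L^2_T(D^2)$, $\partial_tu\in L^2_T(L^2)$, $p\in L^2_T(D^1)$ and
$\gamma\in H^1_T(\R^3)$.

\begin{lemma}\label{lem:cons}
Assume \eqref{kin}, and set $c:=P(u-\gamma-\delta u_*)$ and
$S:=P\,\T_A(u,p)-c\otimes u$. Then \eqref{dyn} is equivalent to
\begin{equation}\label{cons}
\partial_t(Ju)=\Div S,\qquad m\dot\gamma=-\int_\Sigma n\cdot S .
\end{equation}
\end{lemma}

\begin{proof}
Multiplied by $J$, the first equation in \eqref{dyn} is
$J\partial_tu+c\cdot\nabla u=P:\nabla\T_A$. By \eqref{piola} and \eqref{kin} we
have $\Div c=-\partial_tJ$. Hence the left side equals
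$\partial_t(Ju)+\Div(c\otimes u)$, while the right side equals $\Div(P\,\T_A)$.
Moreover, $c=0$ on $\Sigma$.
\end{proof}

Let $\cM$ be the Banach algebra of $T$-periodic functions whose derivatives
$\partial_t^k\partial_x^\alpha$, $k\le3$, $|\alpha|\le2$, are bounded. Since
$q>3$, we have $\nabla s\in\cM$. The Neumann series gives, in $\cM$,
\begin{equation}\label{coef}
A=\I-\delta\nabla s+O(\delta^2),\quad P=\I+\delta\Hm+O(\delta^2),\quad
P^{-1}=\I+O(\delta),\quad J=1+O(\delta),
\end{equation}
where
\[
\Hm:=(\Div s)\,\I-(\nabla s)^\top .
\]
Outside $B_{R_0}$ we have $A=P=\I$ and $J=1$.

\begin{lemma}\label{lem:prod}
{\rm(i)} If $\mu\in\cM$ vanishes outside $B_{R_0}$, then multiplication by $\mu$
maps $\cU$ and $H^3_T(\R)$ into $\cW$, and $\cQ$ into $H^2_T(H^1)$, with norm at
most $C\|\mu\|_{\cM}$.

{\rm(ii)} Multiplication is a bounded bilinear map
$H^2_T(D^2)\times H^2_T(H^1)\to H^2_T(H^1)$, and also
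$H^2_T(\R)\times H^2_T(B)\to H^2_T(B)$ for any Hilbert space $B$.
\end{lemma}

\begin{proof}
Part (i) is Leibniz's rule, because the $D^k$-norm controls the $H^k$-norm on
bounded sets. For (ii), \eqref{sob} gives
$\|\phi\chi\|_{H^1}\le C\|\phi\|_{D^2}\|\chi\|_{H^1}$. Now use Leibniz's rule in
time and the embedding $H^1_T(B)\subset L^\infty(\R;B)$.
\end{proof}

We next remove the constraints \eqref{kin}. Applying $E$ to traces on $\Sigma$,
define
\[
\ell_0:=Eu_*,\qquad \ell:=E(P\ell_0).
\]
By \eqref{hyp} and \eqref{coef}, both fields belong to $H^3_T(H^2)\subset\cW$,
and $\ell-\ell_0=O(\delta)$ there. Also $\ol{\ell_0}=0$, and $\ell=Pu_*$ on
$\Sigma$. Introduce the Hilbert space
\[
X:=\{z=(v,p,\gamma)\in\cZ:\ \Div v=0,\ \ v=\gamma\text{ on }\Sigma\}.
\]

\begin{lemma}\label{lem:sub}
The relation $P(u-\gamma)=v-\gamma+\delta\ell$ is a bijection between the
elements $z=(v,p,\gamma)$ of $X$ and the triples $(u,p,\gamma)\in\cZ$ that satisfy
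\eqref{kin}. The difference
\[
r:=u-v=(P^{-1}-\I)(v-\gamma)+\delta P^{-1}\ell
\]
is affine in $z$, its linear part has norm $O(\delta)$ from $X$ to $\cW$, and
\begin{equation}\label{rest}
\|r-\delta\ell_0\|_{\cW}\le C\delta\,(\delta+\|z\|_X).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Div(P\gamma)=0$ and $\Div\ell=0$, we have $\Div(Pu)=\Div v$. On $\Sigma$
the relation reads $P(u-\gamma-\delta u_*)=v-\gamma$. The remaining claims follow
from \eqref{coef} and Lemma \ref{lem:prod}(i), applied to the formula for $r$ and
to its inverse $v=u+(P-\I)(u-\gamma)-\delta\ell$.
\end{proof}

\section{Periodic Solutions of a Linear Problem}\label{sec:lin}

Call a time-independent field $a$ a {\em drift} if $\nabla a\in L^2$,
$\Div a=0$, $a=0$ on $\Sigma$, and $\|a\|_\infty\le1$. For $R\ge R_0$ set
\[
\cK_{a,R}w:=\eta_R\,a\cdot\nabla(\eta_Rw).
\]
This field has bounded support and equals $a\cdot\nabla w$ for $|x|<R$. For real
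$w\in D^1$,
\begin{equation}\label{K}
(\cK_{a,R}w,w)=\tfrac12\int_\Omega a\cdot\nabla|\eta_Rw|^2=0,\qquad
\|\cK_{a,R}w\|_2\le\|\nabla w\|_2+\|\nabla\eta_R\|_3\|w\|_6\le C\|\nabla w\|_2 .
\end{equation}
We consider the problem
\begin{equation}\label{lin}
\partial_tv+\cK_{a,R}\bar v=\Div\big(\T(v,p)+G\big)+f,\qquad
m\dot\gamma=-\int_\Sigma n\cdot\big(\T(v,p)+G\big),
\end{equation}
with data in the Hilbert space
\[
Y:=\{(f,G)\in H^2_T(L^2)\times\cQ:\ \bar f=0,\ \bar G\in L^2\},\qquad
\|(f,G)\|_Y^2:=\|f\|^2_{H^2_T(L^2)}+\|G\|^2_{\cQ}+\|\bar G\|_2^2 .
\]
Note that $\|(0,G)\|_Y\le C\|G\|_{H^2_T(H^1)}$.

\begin{proposition}\label{prop:lin}
For every drift $a$, every $R\ge R_0$ and every $(f,G)\in Y$, problem \eqref{lin}
has a unique solution $z=(v,p,\gamma)=:\cL_{a,R}(f,G)$ in $X$. It satisfies
\[
\|z\|_X\le C\|(f,G)\|_Y,
\]
with $C$ independent of $a$ and $R$. If $\bar G=0$, then $\bar z=0$ and $z$ does
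not depend on $a$ or $R$.
\end{proposition}

\begin{proof}
Expand all functions in Fourier series in time. For $k\ne0$, denote by a subscript
$k$ the coefficient of $e^{\lambda_kt}$, where $\lambda_k:=2\pi ik/T$. For complex
fields put $\langle v,\varphi\rangle:=(v,\varphi)+m\,\hat v\cdot\hat\varphi^*$,
the star denoting conjugation. If $z\in X$ solves \eqref{lin}, then
$\bar v\in\cH$ and $v_k\in\cH\cap L^2$. Testing with fields of bounded support and
using the density statement in (A), we find
\begin{align}
(\cK_{a,R}\bar v,\varphi)+\nu(\nabla\bar v,\nabla\varphi)&=-(\bar G,\nabla\varphi)
&&\text{for all }\varphi\in\cH,\label{m0}\\
\lambda_k\langle v_k,\varphi\rangle+\nu(\nabla v_k,\nabla\varphi)
&=(f_k+\Div G_k,\varphi)-\hat\varphi^*\cdot\int_\Sigma n\cdot G_k
&&\text{for all }\varphi\in\cH\cap L^2.\label{mk}
\end{align}
We now solve these two problems.

By \eqref{K}, the form in \eqref{m0} is bounded and coercive on $\cH$. The
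Lax--Milgram lemma gives a unique solution, and
$\nu\|\nabla\bar v\|_2\le\|\bar G\|_2$. Fact (B), with
$F=\Div\bar G-\cK_{a,R}\bar v$, provides the pressure. By \eqref{K},
\begin{equation}\label{e0}
\|\bar v\|_{D^2}+\|\bar p\|_{D^1}\le C\big(\|\bar G\|_2+\|\bar G\|_{D^1}\big).
\end{equation}

Since $\lambda_k$ is imaginary, the left side of \eqref{mk} with $\varphi=v_k$ has
modulus at least
$2^{-1/2}\big(|\lambda_k|\langle v_k,v_k\rangle+\nu\|\nabla v_k\|_2^2\big)$. By
\eqref{sob}, the right side is bounded by
$Cd_k\langle\varphi,\varphi\rangle^{1/2}$, where
$d_k:=\|f_k\|_2+\|G_k\|_{D^1}$. So the Lax--Milgram lemma applies again. As
$|\lambda_k|\ge2\pi/T$, the unique solution obeys
$|\lambda_k|\langle v_k,v_k\rangle^{1/2}+\|\nabla v_k\|_2\le Cd_k$. Fact (B), with
$F=f_k+\Div G_k-\lambda_kv_k$, then gives $p_k$ and
\begin{equation}\label{ek}
|\lambda_k|\big(\|v_k\|_2+|\hat v_k|\big)+\|v_k\|_{D^2}+\|p_k\|_{D^1}\le Cd_k .
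\end{equation}

Each mode now satisfies the equation of the liquid. To get the equation of the
body, take in \eqref{m0} and \eqref{mk} a field $\varphi$ of bounded support with
$\hat\varphi$ arbitrary, and integrate by parts. Square \eqref{ek}, multiply by
$k^4$, sum over $k$, and add the square of \eqref{e0}. By Parseval's identity, the
Fourier series defines a solution in $X$ with the stated bound. The solution is
unique, hence real, because each mode is unique. The last assertion holds because
$a$ and $R$ occur only in \eqref{m0}.
\end{proof}

Write $\cL$ for $\cL_{a,R}$ when $a=0$. The datum
$y_0:=(-\partial_t\ell_0,\,2\nu\D\ell_0)\in Y$ has mean zero. Therefore
\begin{equation}\label{z0}
z_0=(v_0,p_0,\zeta_0):=\cL y_0=\cL_{a,R}\,y_0\qquad\text{for all $a$ and $R$,}
\end{equation}
and $\ol{z_0}=0$. With $V_0:=v_0+\ell_0\in\cW$, the triple $(V_0,p_0,\zeta_0)$ has
mean zero. It is the unique solution in $\cZ$ of the periodic Stokes problem
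\begin{equation}\label{V0}
\partial_tV_0=\Div\T(V_0,p_0),\quad \Div V_0=0,\quad V_0|_\Sigma=\zeta_0+u_*,\quad
m\dot\zeta_0=-\int_\Sigma n\cdot\T(V_0,p_0).
\end{equation}

The theorems of \cite{GMR} are phrased in terms of a slightly different first
approximation. The next statement serves only to connect the two formulations.

\begin{corollary}\label{cor:V}
For small $\delta$, the problem
\[
\partial_tV=\Div\T(V,\mathsf p),\quad \Div(PV)=0,\quad V|_\Sigma=\zeta+u_*,\quad
m\dot\zeta=-\int_\Sigma n\cdot\T(V,\mathsf p)
\]
has a unique solution in $\cZ$, and
$\|(V,\mathsf p,\zeta)-(V_0,p_0,\zeta_0)\|_{\cZ}\le C\delta$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:sub} to $(u,p,\gamma)=\delta(V,\mathsf p,\zeta)$. The problem
becomes $z=\cL(-\partial_tr,\,2\nu\D r)$. The right side is affine in $z$ with
linear part $O(\delta)$, so there is exactly one solution. By \eqref{rest},
$\|z-\delta z_0\|_X\le C\delta(\delta+\|z\|_X)$. Hence $z-\delta z_0$ and
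$r-\delta\ell_0$ are $O(\delta^2)$.
\end{proof}

\section{Solution of the Nonlinear Problem}\label{sec:nonlin}

\begin{theorem}\label{thm:ex}
Assume \eqref{hyp}. There is $\delta_0>0$ such that, for every
$\delta\in(0,\delta_0)$, problem \eqref{kin}--\eqref{dyn} has a $T$-periodic
solution $(u,p,\gamma)\in\cZ$ with
\begin{equation}\label{main}
\|(u,p,\gamma)-\delta(V_0,p_0,\zeta_0)\|_{\cZ}
+\|(u,p,\gamma)-\delta(V,\mathsf p,\zeta)\|_{\cZ}\le C\delta^2 .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 8.1]{GMR}. There the pressure is measured in the same
space $\cQ$, while $u$ and $\gamma$ have one time derivative fewer than in $\cZ$.
The linear solutions used there lie in $\cZ$, so by uniqueness they are the
triples $(V,\mathsf p,\zeta)$ and $(V_0,p_0,\zeta_0)$ defined above. As in
\cite{GMR}, uniqueness for the nonlinear problem is not asserted.
\end{remark}

\subsection*{Step 1: Reduction to the Form \eqref{lin}}

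Given $z=(v,p,\gamma)\in X$, define $u$ and $r$ by Lemma \ref{lem:sub}, and $c$
and $S$ by Lemma \ref{lem:cons}. Put $a(z):=\bar v-\bar\gamma$. This field is
solenoidal and vanishes on $\Sigma$, and $\|a(z)\|_\infty\le C\|z\|_X$. Define
$\cF(z):=(f,G)$ by
\begin{align*}
f&:=-\partial_t\big[r+(J-1)u\big],\\
G&:=2\nu\D r+\big[P\,\T_A(u,p)-\T(u,p)\big]-\big[c\otimes u-a(z)\otimes\bar v\big].
\end{align*}
Then $\partial_t(Ju)=\partial_tv-f$ and $S=\T(v,p)+G-a(z)\otimes\bar v$. Thus
\eqref{cons} is equivalent to
\begin{equation}\label{red}
\partial_tv+a(z)\cdot\nabla\bar v=\Div\big(\T(v,p)+G\big)+f,\qquad
m\dot\gamma=-\int_\Sigma n\cdot\big(\T(v,p)+G\big).
\end{equation}

\subsection*{Step 2: The Quadratic Estimate}

\begin{lemma}\label{lem:F}
The map $\cF$ sends $X$ into $Y$, and with $\sigma:=\delta+\|z\|_X$,
\begin{equation}\label{quad}
\|\cF(z)-\delta y_0\|_Y\le C\sigma^2 .
\end{equation}
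If $z_j\wto z$ in $X$, then $\cF(z_j)\wto\cF(z)$ in $Y$, and $a(z_j)\to a(z)$ in
$L^2$ on bounded sets.
\end{lemma}

\begin{proof}
By \eqref{rest}, $\|r\|_{\cW}+\|u\|_{\cU}\le C\sigma$, and
$(-\partial_tr,2\nu\D r)-\delta y_0$ is $O(\delta\sigma)$ in $Y$. By \eqref{coef}
and Lemma \ref{lem:prod}(i), $(J-1)u$ is $O(\delta\sigma)$ in $\cW$. For the same
reason,
\begin{equation}\label{visc}
P\,\T_A(u,p)-\T(u,p)=(P-\I)\,\T(u,p)
+\nu P\big[(A-\I)\nabla u+((A-\I)\nabla u)^\top\big]
\end{equation}
is $O(\delta\sigma)$ in $H^2_T(H^1)$. Being a time derivative, $f$ has mean zero.

It remains to treat the convective term. We have
$c=v-\gamma+\delta(\ell-Pu_*)$. With $w:=v-\bar v+\delta(\ell-Pu_*)$, this gives
$c-a(z)=w-(\gamma-\bar\gamma)$, and so
\[
c\otimes u-a(z)\otimes\bar v
=c\otimes(u-\bar v)+w\otimes\bar v-(\gamma-\bar\gamma)\otimes\bar v .
\]
The fields $u-\bar v=v-\bar v+r$ and $w$ are $O(\sigma)$ in $H^2_T(H^1)$. The
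fields $c+\gamma$ and $\bar v$ are $O(\sigma)$ in $H^2_T(D^2)$. By Lemma
\ref{lem:prod}(ii), the first two products are $O(\sigma^2)$ in $H^2_T(H^1)$. The
third is $O(\sigma^2)$ in $\cQ$, and {\em its mean is zero}. This proves
\eqref{quad}.

Now let $z_j\wto z$. The sequence $\cF(z_j)$ is bounded in $Y$, so it suffices to
identify its limit as a distribution. Apart from
$c\otimes u-a(z)\otimes\bar v$, all terms of $\cF$ are bounded and affine in $z$.
The four factors $c$, $u$, $a(z)$, $\bar v$ are bounded affine maps from $X$ to
$H^1((\Omega\cap B_\rho)\times(0,T))$ for every $\rho$. By Rellich's theorem they
converge strongly in $L^2$ on these sets, so their products converge.
\end{proof}

\subsection*{Step 3: Proof of Theorem \ref{thm:ex}}

Let $\mathscr B:=\{z\in X:\|z-\delta z_0\|_X\le\delta\}$. On $\mathscr B$ we have
$\sigma\le C\delta$, so $a(z)$ is a drift when $\delta$ is small. For $R\ge R_0$
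define
\[
\Phi_R(z):=\cL_{a(z),R}\,\cF(z),\qquad z\in\mathscr B .
\]
By \eqref{z0}, $\Phi_R(z)-\delta z_0=\cL_{a(z),R}(\cF(z)-\delta y_0)$. Proposition
\ref{prop:lin} and \eqref{quad} give
\begin{equation}\label{ball}
\|\Phi_R(z)-\delta z_0\|_X\le C\delta^2 .
\end{equation}
Hence $\Phi_R(\mathscr B)\subset\mathscr B$ for all $\delta<\delta_0$, with
$\delta_0$ independent of $R$.

The map $\Phi_R$ is weakly sequentially continuous. Indeed, let $z_j\wto z$ in
$\mathscr B$, and let $\tilde z$ be the weak limit of a subsequence of
$\Phi_R(z_j)$. We may pass to the limit in \eqref{lin}. The data converge weakly
by Lemma \ref{lem:F}. The drift term is the product of a locally strongly
convergent factor and a weakly convergent one. All other terms, including the
boundary integral, are bounded and linear. By uniqueness in Proposition
\ref{prop:lin}, $\tilde z=\Phi_R(z)$.

Since $X$ is a separable Hilbert space, the convex set $\mathscr B$ is compact and
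metrizable in the weak topology. The Schauder--Tychonoff theorem says that a
continuous self-map of a nonempty compact convex subset of a Hausdorff locally
convex space has a fixed point. So there is $z^R\in\mathscr B$ with
$\Phi_R(z^R)=z^R$.

Choose $R_j\to\infty$ such that $z^{R_j}\wto z$. On a fixed bounded set,
$\cK_{a,R_j}=a\cdot\nabla$ for large $j$. The same passage to the limit therefore
shows that $z$ solves \eqref{red} with $(f,G)=\cF(z)$. By Step 1 and Lemmas
\ref{lem:cons} and \ref{lem:sub}, the associated triple $(u,p,\gamma)$ solves
\eqref{kin}--\eqref{dyn}. The bound \eqref{ball} passes to the weak limit. With
\eqref{rest} and Corollary \ref{cor:V}, it gives \eqref{main}. \qed

\section{The Condition for Self-Propulsion}\label{sec:prop}

Let $\T_0:=\T(V_0,p_0)$ and $w_0:=V_0-\zeta_0-u_*$, and set
\[
N_0:=\Hm\,\T_0-\nu\big(\nabla s\,\nabla V_0+(\nabla s\,\nabla V_0)^\top\big)-w_0\otimes V_0 .
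\]
Since $s$ has bounded support and $V_0\in\cW$, we have $\ol{N_0}\in L^2$. The
{\em thrust} is the vector $\cG$ with components
\begin{equation}\label{G}
\cG_i:=\big(\pi^{(i)},\ol{\Hm:\nabla V_0}\big)-\big(\ol{N_0},\nabla h^{(i)}\big),
\qquad i=1,2,3 .
\end{equation}

\begin{lemma}\label{lem:G}
The vector $\cG$ is the thrust of \cite{GMR}. That is,
$\cG_i=\cG_{0i}+\cG_{1i}$, where
$\cG_{1i}=\int_\Omega\pi^{(i)}\,\ol{\Hm:\nabla V_0}$ and
\begin{align*}
\cG_{0i}={}&-\int_\Omega\Big[\ol{w_0\cdot\nabla V_0}+\ol{(\nabla s)^\top:\nabla\T_0}\Big]\cdot h^{(i)}
+\nu\int_\Omega\ol{\nabla s\,\nabla V_0+(\nabla s\,\nabla V_0)^\top}:\D h^{(i)}\\
&-e_i\cdot\int_\Sigma\ol{\T_0\Hm^\top}\,n .
\end{align*}
The first integral is understood as $\lim_{R\to\infty}\int_\Omega\eta_R(\cdots)$,
which is the Lebesgue integral whenever the latter exists.
\end{lemma}

\begin{proof}
We have $\Div\Hm=0$, $\Div\T_0=\partial_tV_0$ and $\Div w_0=-\partial_t\Div s$.
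Therefore
\[
\Div\big(\Hm\,\T_0-w_0\otimes V_0\big)
=\partial_t\big((\Div s)V_0\big)-(\nabla s)^\top:\nabla\T_0-w_0\cdot\nabla V_0 .
\]
Average in time, multiply by $\eta_Rh^{(i)}$ and integrate by parts, using that
$w_0=0$ on $\Sigma$. The term containing $\nabla\eta_R$ is at most the time
average of
$\|w_0\|_\infty\|V_0\|_{L^2(|x|>R)}\|\nabla\eta_R\|_3\|h^{(i)}\|_6$, which tends to
zero. In the limit we obtain $-(\ol{N_0},\nabla h^{(i)})=\cG_{0i}$.
\end{proof}

\begin{theorem}\label{thm:prop}
Assume \eqref{hyp}, and let $\kappa>0$ and $\delta\in(0,\delta_0)$. Let
$(u,p,\gamma)$ be any $T$-periodic solution of \eqref{kin}--\eqref{dyn} such that
$\mathsf u:=u-\delta V_0$ and $\mathsf q:=p-\delta p_0$ satisfy
\begin{equation}\label{class}
\|\mathsf u\|_{L^2_T(D^2)}+\|\partial_t\mathsf u\|_{L^2_T(L^2)}
+\|\mathsf q\|_{L^2_T(D^1)}\le\kappa\,\delta^2 .
\end{equation}
Then
\begin{equation}\label{result}
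\big|\bar\gamma-\delta^2\,\M^{-1}\cG\big|\le C_\kappa\,\delta^3 .
\end{equation}
In particular, the body propels itself at order $\delta^2$ if and only if
$\cG\ne0$.
\end{theorem}

\begin{remark}
The solutions of Theorem \ref{thm:ex} satisfy \eqref{class}. By Corollary
\ref{cor:V}, so do all solutions in the class $\mathscr C$ of \cite{GMR}, for which
$(u,p,\gamma)-\delta(V,\mathsf p,\zeta)$ is $O(\delta^2)$ in stronger norms. Thus
Theorem \ref{thm:prop} and Lemma \ref{lem:G} contain \cite[Theorem 12.1]{GMR}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
Constants may now depend on $\kappa$. The function $\xi:=\gamma-\delta\zeta_0$ is
the trace of $\mathsf u$ on $\Sigma$, so it is $O(\delta^2)$ in $L^2(0,T)$. Also,
$\bar u=\bar{\mathsf u}$ is $O(\delta^2)$ in $D^2$, and
$\mathsf u-\bar{\mathsf u}$ is $O(\delta^2)$ in $L^2_T(L^2)$.

{\em Expansion of the stress.} Write $S=\T(u,p)+N$, so that
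\[
N=\big[P\,\T_A(u,p)-\T(u,p)\big]-\big[(P-\I)(u-\gamma)-\delta Pu_*\big]\otimes u
-(u-\gamma)\otimes u .
\]
The first two terms vanish outside $B_{R_0}$. By \eqref{coef}, \eqref{visc} and
\eqref{class}, their sum is
$\delta^2\big[N_0+(V_0-\zeta_0)\otimes V_0\big]+O(\delta^3)$ in $L^1(0,T;L^2)$.
For the last term,
\[
(u-\gamma)\otimes u=\delta^2(V_0-\zeta_0)\otimes V_0+\delta(\mathsf u-\xi)\otimes V_0
+\delta(V_0-\zeta_0)\otimes\mathsf u+(\mathsf u-\xi)\otimes\mathsf u .
\]
Since $V_0-\zeta_0$ has mean zero, the mean of the third product does not change
if $\mathsf u$ is replaced by $\mathsf u-\bar{\mathsf u}$. By \eqref{sob}, the
means of the second and third products are then $O(\delta^3)$ in $L^2$, and the
mean of the fourth is $O(\delta^4)$ in $L^6$. Consequently
\begin{equation}\label{N}
\bar N=\delta^2\ol{N_0}+N_1+N_2,\qquad \|N_1\|_2\le C\delta^3,\qquad \|N_2\|_6\le C\delta^4 .
\end{equation}
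In the same way, \eqref{kin} and \eqref{piola} give $\Div u=-(P-\I):\nabla u$, so
\begin{equation}\label{divu}
\Div\bar u=-\delta^2\,\ol{\Hm:\nabla V_0}+O(\delta^3)\quad\text{in }L^2 .
\end{equation}

{\em Balance of mean forces.} Averaging \eqref{cons} gives $\Div\bar S=0$ and
$\int_\Sigma n\cdot\bar S=0$. Fix $i$, write $(h,\pi):=(h^{(i)},\pi^{(i)})$, and
let $h_R$ be the truncation from (A). It is constant on $\Sigma$ and has bounded
support, so $(\bar S,\nabla h_R)=0$. It is solenoidal, so the pressure drops out.
Put $W:=2\nu\D\bar u+\delta^2\ol{N_0}+N_1$, which is $O(\delta^2)$ in $L^2$. Then
\[
(W,\nabla h)=\big(W,\nabla(h-h_R)\big)-(N_2,\nabla h_R).
\]
By \eqref{trunc} and the decay stated in (D),
$\|\nabla(h-h_R)\|_2\le CR^{-1/2}$, and
\[
\|\nabla h_R\|_{6/5}\le\|\nabla h\|_{L^{6/5}(\Omega\cap B_{2R})}
+CR\,\|\nabla(h-h_R)\|_2\le CR^{1/2}.
\]
Hence $|(W,\nabla h)|\le C(\delta^2R^{-1/2}+\delta^4R^{1/2})$. Choosing
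$R=\max\{R_0,\delta^{-2}\}$, we conclude that
\begin{equation}\label{force}
2\nu(\D\bar u,\nabla h)=-\delta^2\big(\ol{N_0},\nabla h\big)+O(\delta^3).
\end{equation}

{\em Reciprocity.} Multiply $\Div\T(h,\pi)=0$ by $\eta_R\bar u$ and integrate by
parts. The term containing $\nabla\eta_R$ is at most
$\|\T(h,\pi)\|_{L^2(|x|>R)}\|\nabla\eta_R\|_3\|\bar u\|_6$, which tends to zero as
$R\to\infty$. Since $\bar u=\bar\gamma$ on $\Sigma$, we obtain
\[
(\M\bar\gamma)_i=\big(\T(h,\pi),\nabla\bar u\big)=2\nu(\D\bar u,\nabla h)-(\pi,\Div\bar u).
\]
By \eqref{force}, \eqref{divu} and \eqref{G}, the right side is
$\delta^2\cG_i+O(\delta^3)$. This proves \eqref{result}.
\end{proof}

\end{document}
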